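# The stability index of the regularity of integral closures of powers grows linearly in the degree

Claude

*Autonomous unpublished manuscript*

## 1. Known results and new results

Let $R=K[x_1,\dots,x_r]$ over any field $K$. Let $I$ be a nonzero proper monomial ideal generated in degrees at most $d$, where $d\ge2$, and put $J_n=\overline{I^n}$.

By Cutkosky–Herzog–Trung [CHT] and Kodiyalam [K], $\operatorname{reg}J_n$ is eventually linear in $n$. Let $\operatorname{rs}(I)$ be the least $n_0\ge1$ from which it is linear. Hoa and T. N. Trung [HT] proved that $pn\le\operatorname{reg}J_n\le pn+\dim R/I$ for all $n\ge1$, where $p$ is the eventual slope. The main theorem of the source paper [H1, Theorem 3.13] is
$$\operatorname{rs}(I)\le (r+1)(r+2)\,r^r d^{2r^2}.$$
This is the best general bound I know of. I could not search the literature, and references other than [H1] are from memory.

Related indices do grow exponentially with $r$. The invariant $a_0(R/J_n)$ can need on the order of $d^{r-2}$ steps to stabilize, and [H1, Remark 3.14] leaves open whether the regularity can too. For ordinary powers, Hoa later proved that the stability index of the regularity can be exponential in $r$ [H2].

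We show that $\operatorname{rs}(I)$ is bounded by a polynomial in $r$ and $d$, and we determine its exact order of growth in $d$.

**Main Theorem.** For every integer $t\ge1$,
$$\boxed{\operatorname{rs}(I)\le\min\bigl\{\,r2^r d,\quad r^2(d^2+1),\quad 4r^{t+2}d^{1+1/t}\,\bigr\}.}$$
For all $r,d\ge3$ there is an ideal with $\operatorname{rs}(I)=d-2$. Hence, for each fixed $r\ge3$, the largest possible stability index is $\Theta(d)$.

We prove two more precise statements. Let $P$ be the Newton polyhedron of $I$ and $V$ its vertex set. Recall that $V$ consists of exponents of minimal generators of $I$, that $P=\operatorname{conv}V+\mathbb R_{\ge0}^r$, and that $x^\alpha\in J_n$ if and only if $\alpha\in nP$. Write $|\alpha|$ for the coordinate sum, and put
$$p=\max_{v\in V}|v|\le d,\qquad T=\operatorname{conv}\{v\in V:|v|=p\},\qquad k=\dim T\le r-1 .$$
Throughout, $M$ denotes any one of the following integers:

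1. $M=(2^k-1)(rp+r+1)$;
2. $M=k(rp^2+r+1)$;
3. $M=(k+k^2+\dots+k^t)(r^2pL+r+1)$, where $t\ge1$ and $L\ge2$ are integers with $L^t\ge2p$.

For $h\ge0$ and a graded ideal $J$, put
$$\operatorname{reg}_hJ=\max\{a-q: q\le h,\ \operatorname{Tor}^R_q(J,K)_a\ne0\}.$$
Thus $\operatorname{reg}_0$ is the maximal generating degree, and $\operatorname{reg}_r=\operatorname{reg}$.

**Theorem A.** For each $h\ge0$ there is an integer $e_h\in[0,r-1]$ such that $\operatorname{reg}_hJ_n=pn+e_h$ for all $n\ge2r+M$.

**Theorem B.** For $d\ge3$, the ideal $I=(x,y)(x^{d-1},y^{d-2}z)\subset K[x,y,z]$ has $\operatorname{rs}(I)=d-2$.

For example, $\operatorname{rs}(I)\le r^2(r^2+1)$ for square-free ideals and $\operatorname{rs}(I)\le5r^2$ for edge ideals. If $P$ has only one vertex of maximal degree, then $\operatorname{rs}(I)\le2r$.

**Method and credit.** We study strands of a free resolution of the Rees algebra, an idea from [CHT, K]. Lemma 5 is a form of the half-open zonotope bound for syzygies of normal toric rings, which I recall from [HLL, BE]. I prove the form needed here. Lemma 2 adapts the classical pulling decomposition of a cone (see [S]). The main new ingredient is Proposition 1.

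## 2. A vanishing theorem

For $v\in\mathbb R^r$ put $\hat v=(v,1)$. The last coordinate of $\gamma\in\mathbb R^{r+1}$ is its *height* $\tau(\gamma)$.

For a face $F$ of $T$, let $C_F$ be the cone generated by the $\hat v$ with $v\in F$, and let $C_F^\circ$ be its relative interior. We allow the empty face, with $C_\emptyset=C_\emptyset^\circ=\{0\}$. Put
$$S=K[y_v: v\text{ a vertex of }T],\qquad \deg y_v=\hat v,\qquad A=K[C_T\cap\mathbb Z^{r+1}].$$
The semigroup ring $A$ is a graded $S$-algebra.

**Proposition 1.** Let $E=(\cdots\to E_1\to E_0\to0)$ be a bounded complex of finitely generated $\mathbb Z^{r+1}$-graded free $S$-modules with fixed homogeneous bases. Let $i\ge0$, and assume:

- **(H1)** $\dim_KH_q(E)<\infty$ for $q\le i$.
- **(H2)** For $q\le i+1$, each basis element of $E_q$ has a degree $(\alpha,m)$ with $0\le m\le r$ and $0\le\alpha_l\le pm$ for all $l$.

Then $H_q(E\otimes_SA)$ vanishes in heights greater than $r+M$, for all $q\le i$.

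The proof is an induction over the faces of $T$ and occupies the rest of this section.

### 2.1. Modules attached to subsets of $\mathbb R^{r+1}$

Write $z\preceq z'$ if $z'-z\in C_T$. Call $Z\subseteq\mathbb R^{r+1}$ *order-convex* if $z\preceq z'\preceq z''$ and $z,z''\in Z$ imply $z'\in Z$.

If $z\preceq z'\preceq z''$ and $z''-z\in\operatorname{span}C_F$, then $z'-z$ and $z''-z'$ lie in $C_F$, because $C_F$ is a face of $C_T$. Hence $C_F$, $C_F^\circ$, $\operatorname{span}C_F$ and their translates are order-convex.

For order-convex $Z$, let $K[Z]$ be the vector space with basis $[z]$, indexed by all real points $z\in Z$. It is an $\mathbb R^{r+1}$-graded $S$-module, where $y_v[z]=[z+\hat v]$ if $z+\hat v\in Z$, and $y_v[z]=0$ otherwise. Put
$$\mathcal H_q(Z)=H_q(E\otimes_SK[Z]).$$
In degree $\gamma$, the complex $E\otimes_SK[Z]$ has the finite basis $f\otimes[\gamma-\deg f]$, where $f$ runs over the basis elements of $E$ with $\gamma-\deg f\in Z$. Also, $\mathcal H_q(a+Z)_\gamma=\mathcal H_q(Z)_{\gamma-a}$.

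The module $K[C_F]$ is a commutative $S$-algebra, in which $y_v$ maps to $0$ for $v\notin F$. The module $K[C_F^\circ]$ is an ideal of it.

**Lemma 2.** Let $U$ be a set of vertices of a face $F$. Then $C_F$ can be partitioned into *pieces*
$$\sum_{u\in U}\lambda_u\hat u+C_G^\circ,\qquad \lambda_u\ge0,\quad G\text{ a face of }F,\quad G\cap U=\emptyset,$$
with the following property. If $Z$ is an order-convex union of pieces and $\mathcal H_q(Z)_\gamma\ne0$, then $\mathcal H_q(Y)_\gamma\ne0$ for some piece $Y\subseteq Z$.

*Proof.* Order $U$, and write $a(\lambda)=\sum\lambda_u\hat u$. For $z\in C_F$, the set
$$\Lambda(z)=\{\lambda\in\mathbb R_{\ge0}^U: z-a(\lambda)\in C_F\}$$
is nonempty and compact. Let $\lambda(z)$ be its lexicographic maximum. Let $G(z)$ be the face with $z-a(\lambda(z))\in C^\circ_{G(z)}$. If $G(z)$ contained some $u\in U$, we could increase $\lambda_u$. So $G(z)\cap U=\emptyset$. Call $(\lambda(z),G(z))$ the *label* of $z$.

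We claim that if a label $(\lambda,G)$ occurs, then every point of $a(\lambda)+C_G^\circ$ has this label. Let $z=a(\lambda)+w$ have the label, and let $w'\in C_G^\circ$. Suppose that some $\mu\in\Lambda(a(\lambda)+w')$ is lexicographically larger than $\lambda$. Choose $0<\epsilon\le1$ with $w-\epsilon w'\in C_G$. Then
$$z-a\bigl(\lambda+\epsilon(\mu-\lambda)\bigr)=(w-\epsilon w')+\epsilon\bigl(a(\lambda)+w'-a(\mu)\bigr)\in C_F,$$
which contradicts the maximality of $\lambda(z)$. This proves the claim and gives the partition.

Order the labels first by $\lambda$, and then by a total order on faces that refines inclusion. If $z\preceq z'$ in $C_F$, then $\Lambda(z)\subseteq\Lambda(z')$. If moreover $\lambda(z)=\lambda(z')$, then $G(z)\subseteq G(z')$. So labels are nondecreasing along $\preceq$.

The differential sends $f\otimes[z]$ to a combination of elements $f'\otimes[z']$ with $z\preceq z'$. The labels therefore give a finite filtration of $(E\otimes K[Z])_\gamma$ by subcomplexes. Its successive quotients are complexes $(E\otimes K[Y])_\gamma$ for pieces $Y\subseteq Z$. The long exact homology sequences finish the proof. ∎

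### 2.2. The inductive step

Say that an integer $b\ge0$ *bounds* a face $F$ if
$$\mathcal H_q(C_G^\circ)_\gamma=0\quad\text{for all faces }G\subseteq F,\ \text{all }q\le i,\ \text{and all }\gamma\text{ with }\tau(\gamma)>b.$$

**Lemma 3.** The integer $r$ bounds the empty face and every vertex.

*Proof.* For the empty face this follows from (H2).

Let $v$ be a vertex. By (H1), $E[y_v^{-1}]$ is exact in homological degrees at most $i$. It is a complex of free modules starting in degree $0$, so it is split exact in those degrees. Since $y_v$ acts invertibly on $K[\mathbb R\hat v]$, we get $\mathcal H_q(\mathbb R\hat v)=0$ for $q\le i$.

If $\tau(\gamma)>r$, then (H2) shows that $(E\otimes K[\mathbb R_{>0}\hat v])_\gamma$ and $(E\otimes K[\mathbb R\hat v])_\gamma$ agree in homological degrees at most $i+1$. The lemma follows. ∎

**Lemma 4.** Let $\xi\in\mathbb Z^r$ define a nonconstant linear function on a face $F$, and let $F'$ be the face of $F$ where it is minimal. Suppose that $b$ bounds every proper face of $F$ and that $b'$ bounds $F'$. Put
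$$N=b'+rp\|\xi\|_1+1.$$
Then $b+N$ bounds $F$.

*Proof.* Fix a vertex $v$ of $F'$.

*Step 1. If $q\le i$ and $f$ is a basis element of $E_q$, then $\mathcal H_q(C_F)_\gamma=0$ for $\gamma=\deg f+N\hat v$.*

Suppose otherwise. Apply Lemma 2 with $U$ the set of vertices of $F$ outside $F'$. We obtain $a=\sum_{u\in U}\lambda_u\hat u$ and a face $G\subseteq F'$ with $\mathcal H_q(C_G^\circ)_{\gamma-a}\ne0$. Hence
$$N\le\tau(\gamma)\le b'+\tau(a).\tag{1}$$
Moreover, some basis element $f'$ of $E_q$ satisfies $\gamma-a-\deg f'\in C_{F'}$.

Consider the linear form $\delta(\alpha,m)=\langle\xi,\alpha-mv\rangle$. It vanishes on $C_{F'}$. By integrality, $\delta(\hat u)\ge1$ for $u\in U$. Therefore
$$\tau(a)\le\delta(a)=\delta(\deg f)-\delta(\deg f').$$
For a degree $(\alpha,m)$ as in (H2), the $l$-th coordinate of $\alpha-mv$ lies in $[-rv_l,\,r(p-v_l)]$, an interval of length $rp$. Thus $\tau(a)\le rp\|\xi\|_1$. Now (1) gives $N\le N-1$, a contradiction.

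*Step 2. The element $y_v^N$ annihilates $\mathcal H_q(C_F^\circ)$ for $q\le i$.*

Put $\widetilde E=E\otimes_SK[C_F]$. Starting from $\phi_{-1}=0$, we construct $K[C_F]$-linear maps $\phi_q:\widetilde E_q\to\widetilde E_{q+1}$ of degree $N\hat v$, for $q\le i$, such that
$$\partial\phi_q+\phi_{q-1}\partial=y_v^N.$$
Suppose $\phi_{q-1}$ has been constructed, and let $f$ be a basis element of $E_q$. Then $y_v^Nf-\phi_{q-1}\partial f$ is a cycle of degree $\deg f+N\hat v$. By Step 1 it is a boundary. Define $\phi_q(f)$ to be a homogeneous preimage.

Tensoring these identities with $K[C_F^\circ]$ over $K[C_F]$ proves Step 2.

*Step 3. Reduction to proper faces.*

The set $Z=C_F^\circ\setminus(N\hat v+C_F^\circ)$ is order-convex, and there is an exact sequence
$$0\to K[C_F^\circ](-N\hat v)\xrightarrow{\,y_v^N\,}K[C_F^\circ]\to K[Z]\to0 .$$
By Step 2, $\mathcal H_q(C_F^\circ)$ embeds in $\mathcal H_q(Z)$ for $q\le i$.

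Apply Lemma 2 with $U=\{v\}$. The pieces have the form $\lambda\hat v+C_G^\circ$ with $v\notin G$, so each such $G$ is a proper face of $F$. For $w\in C_G^\circ$ and $\mu\in\mathbb R$, the point $\mu\hat v+w$ lies in $C_F^\circ$ exactly when $\mu>0$ and no proper face of $F$ contains both $v$ and $G$. Consequently $Z$ is a union of pieces, all with $0<\lambda\le N$.

So if $q\le i$ and $\mathcal H_q(C_F^\circ)_\gamma\ne0$, then $\mathcal H_q(C_G^\circ)_{\gamma-\lambda\hat v}\ne0$ for some proper face $G$ and some $\lambda\le N$. This gives $\tau(\gamma)\le b+N$. ∎

### 2.3. Proof of Proposition 1

We show that $r+M$ bounds $T$. The three values of $M$ come from three choices of $\xi$ in Lemma 4. Each induction starts from Lemma 3.

**Choice 1.** On a face of dimension $l\ge1$, take a nonconstant coordinate function, so that $\|\xi\|_1=1$. If $b_{l-1}$ bounds all faces of smaller dimension, then $b_l=2b_{l-1}+rp+1$ bounds this face. Starting from $b_0=r$, we get
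$$b_k=r+(2^k-1)(rp+r+1).$$

**Choice 2.** On a face $F$ of dimension $l\ge1$, choose a vertex $v$ of largest Euclidean norm and take $\xi=-v$. By Cauchy–Schwarz, $F'=\{v\}$. So we may take $b'=r$, and $\|\xi\|_1=p$. The recursion is now $b_l=b_{l-1}+rp^2+r+1$, which gives
$$b_k=r+k(rp^2+r+1).$$

**Choice 3.** The *radius* of a face is the radius of its smallest enclosing Euclidean ball. Let $F$ have radius $\rho>0$. Let $o$ be the centre of that ball, and let $v$ be a vertex of $F$ on its boundary.

Round the vector $\frac12L\sqrt r\,(v-o)/\rho$ to a nearest lattice point $\eta$. The Euclidean error is at most $\frac12\sqrt r$. Hence the angle $\theta$ between $\eta$ and $v-o$ is acute, with $\sin\theta\le1/L$. Also $\|\eta\|_1\le\frac12rL+\frac12r\le rL$.

Take $\xi=-\eta$. The face $F'$ lies in a hyperplane at distance at least $\rho\cos\theta$ from $o$. Its radius is therefore at most $\rho\sin\theta\le\rho/L$. In particular, $F'\ne F$.

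Put $X=r^2pL+r+1$, $\beta_0=r$, and $\beta_j=r+(k+\dots+k^j)X$. We claim that $\beta_j$ bounds every face of radius at most $L^j/2$.

For $j=0$, such a face is empty or a vertex, because distinct vertices of $T$ are at distance at least $\sqrt2$. For $j\ge1$, Lemma 4 and induction on the dimension $l$ show that such a face is bounded by
$$r+l(\beta_{j-1}+r^2pL+1)=r+l(1+k+\dots+k^{j-1})X\le\beta_j.$$
This proves the claim. The radius of $T$ is at most $p\le L^t/2$, so $\beta_t$ bounds $T$.

In all three cases $r+M$ bounds $T$. Lemma 2 with $F=T$ and $U=\emptyset$ now gives $\mathcal H_q(C_T)_\gamma=0$ for $q\le i$ and $\tau(\gamma)>r+M$. For integral $\gamma$, this space equals $H_q(E\otimes_SA)_\gamma$. ∎

## 3. Strands of the normalized Rees algebra

Let $\mathcal G\subset\mathbb N^{r+1}$ consist of the $r$ unit vectors $(\mathbf e_l,0)$ and the vectors $\hat v$ for all $v\in V$. Let $C$ be the cone they generate. With $J_0=R$, we have
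$$\mathcal R:=\bigoplus_{n\ge0}J_n=K[C\cap\mathbb Z^{r+1}].$$
By Gordan's lemma, $\mathcal R$ is a finitely generated graded module over the polynomial ring $B=R[y_v:v\in V]$. The degrees of the variables of $B$ are the elements of $\mathcal G$.

**Lemma 5.** If $\operatorname{Tor}^B_q(\mathcal R,K)_\gamma\ne0$, then $\gamma=\sum_{g\in\mathcal G}\lambda_gg$ for real numbers $0\le\lambda_g<1$ with $\sum_g\lambda_g<q+r+1$.

*Proof.* The Koszul complex identifies this Tor space with $\widetilde H_{q-1}(\Sigma;K)$, where
$$\Sigma=\Bigl\{\sigma\subseteq\mathcal G:\gamma-\sum_{g\in\sigma}g\in C\Bigr\}.$$
In particular $\gamma\in C$, so
$$\Pi=\Bigl\{\lambda\in\mathbb R_{\ge0}^{\mathcal G}:\sum_g\lambda_gg=\gamma\Bigr\}$$
is a nonempty polytope. The complex $\Sigma$ is the nerve of the polytopes $\Pi\cap\{\lambda_g\ge1\}$, $g\in\mathcal G$. Let $\Pi'$ be their union. The nerve theorem and the contractibility of $\Pi$ give $H_q(\Pi,\Pi';K)\ne0$. Equivalently, the compactly supported cohomology $H_c^q(\Pi\setminus\Pi';K)$ is nonzero.

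The space $\Pi\setminus\Pi'$ is partitioned into the sets
$$\operatorname{relint}\Phi\cap\{\lambda_g<1\text{ for all }g\},$$
where $\Phi$ runs over the faces of $\Pi$. Each nonempty one is convex and open in the affine hull of $\Phi$. Its compactly supported cohomology is therefore concentrated in degree $\dim\Phi$. Filtering by the skeleta of $\Pi$, we see that one of these sets with $\dim\Phi=q$ is nonempty.

Take a point $\lambda$ in it, with support $\sigma$. Then $q=|\sigma|-\operatorname{rank}\sigma\ge|\sigma|-(r+1)$. So $\lambda$ has at most $q+r+1$ nonzero coordinates, all less than $1$. ∎

Let $\mathbb F$ be the minimal $\mathbb Z^{r+1}$-graded free resolution of $\mathcal R$ over $B$. Define the *weight* of a degree $(\alpha,n)$ to be $|\alpha|-pn$. The variables of $S$ have weight $0$. The other variables $y_v$ have weight at most $-1$.

Let $E^j$ be the weight $j$ part of $\mathbb F\otimes_RK$. It is a bounded complex of finitely generated free $S$-modules. A basis consists of the products $f\,y^c$ of weight $j$, where $f$ is a basis element of $\mathbb F$ and $y^c$ is a monomial in the variables $y_v$ with $|v|<p$.

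The height $n$ part of $\mathbb F$ is a free $R$-resolution of $J_n$. Writing a subscript $n$ for the height $n$ part, we get
$$H_q(E^j)_n\cong\operatorname{Tor}_q^R(J_n,K)_{pn+j}.\tag{2}$$

**Lemma 6.** We have $E^j=0$ for $j\ge r$. Every basis element of $E^j_q$ has a degree $(\alpha,m)$ with
$$0\le m\le q+r-j,\qquad 0\le\alpha_l\le pm\quad\text{for all }l.$$

*Proof.* Let the basis element be $fy^c$. By Lemma 5,
$$\deg f=\sum_l\mu_l(\mathbf e_l,0)+\sum_v\lambda_v\hat v,$$
where all coefficients lie in $[0,1)$ and their sum is less than $q+r+1$. Taking weights gives $j\le\sum_l\mu_l-|c|<r$. It follows that
$$m=\sum_v\lambda_v+|c|\le\sum_v\lambda_v+\sum_l\mu_l-j<q+r+1-j.$$
Finally, $\alpha_l=\mu_l+\sum_v(\lambda_v+c_v)v_l<1+pm$. Since $m$ and $\alpha_l$ are nonnegative integers, the lemma follows. ∎

**Lemma 7.** The natural map $H_q(E^j)\to H_q(E^j\otimes_SA)$ is injective.

*Proof.* Let $\mathcal K$ be the Koszul complex of $R$ on $x_1,\dots,x_r$. There are graded $B$-linear quasi-isomorphisms
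$$\mathbb F\otimes_RK\longleftarrow\mathbb F\otimes_R\mathcal K\longrightarrow\mathcal R\otimes_R\mathcal K .$$
Take weight $j$ parts, and let $D^j$ be the one on the right. Since $E^j$ is a bounded complex of free $S$-modules, we obtain a graded $S$-linear quasi-isomorphism $E^j\to D^j$.

The ring $A$ is a subring of $\mathcal R$ concentrated in weight $0$, so $D^j$ is a complex of $A$-modules. Hence the quasi-isomorphism factors as $E^j\to E^j\otimes_SA\to D^j$. The first map is therefore injective on homology. ∎

## 4. Proof of Theorem A

If $v$ is a vertex of $T$, then $nv$ is a vertex of $nP$. So $x^{nv}$ is a minimal generator of $J_n$ of degree $pn$, and $H_0(E^0)$ is infinite-dimensional by (2). Fix $h$ and define
$$e=\max\{j-q:\ 0\le q\le h,\ \dim_KH_q(E^j)=\infty\}.$$
Then $0\le e\le r-1$ by Lemma 6. Put $s=r+M$.

**Upper bound.** Suppose $0\le q\le h$ and $j-q>e$. Apply Proposition 1 to $E^j$ with $i=q$. Condition (H1) holds by the definition of $e$. Condition (H2) holds by Lemma 6, since $q+1+r-j\le r-e\le r$. Together with Lemma 7, this gives
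$$H_q(E^j)_n=0\qquad\text{whenever }q\le h,\ \ j-q>e,\ \ n>s.\tag{3}$$
By (2), $\operatorname{reg}_hJ_n\le pn+e$ for all $n>s$.

**Lower bound.** Choose $q\le h$ and $j$ with $j-q=e$ such that $H=H_q(E^j)$ is infinite-dimensional. Note that $q\le j\le r-1$.

We claim that $H$ is generated over $S$ in heights at most $s+r$. Consider the graded spectral sequence
$$\operatorname{Tor}_a^S\bigl(H_b(E^j),K\bigr)\Longrightarrow H_{a+b}(E^j\otimes_SK).$$
The term $H\otimes_SK$ in position $(0,q)$ has no outgoing differentials. Its incoming differentials come from subquotients of
$$\operatorname{Tor}_a^S\bigl(H_{q+1-a}(E^j),K\bigr),\qquad 2\le a\le q+1\le r.$$
By (3) and the Koszul complex of $S$, these vanish in heights greater than $s+a$. The surviving quotient of $H\otimes_SK$ is a subquotient of $E_q^j\otimes_SK$, which vanishes in heights greater than $r$ by Lemma 6. Thus $H\otimes_SK$ vanishes in heights greater than $s+r$, proving the claim.

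The ring $S$ is generated in height $1$. If $H_n=0$ for some $n\ge s+r$, the claim would give $H_{n'}=0$ for all $n'\ge n$. Then $H$ would be finite-dimensional, a contradiction. So $H_n\ne0$, and (2) gives $\operatorname{reg}_hJ_n\ge pn+e$ for all $n\ge s+r=2r+M$. ∎

**The upper bounds in the Main Theorem.** Use $k\le r-1$, $p\le d$ and $d\ge2$. The first two choices of $M$ give
$$2r+M\le2r+(2^{r-1}-1)\,2rd\le r2^rd$$
and
$$2r+M\le2r+(r-1)(rd^2+r+1)\le r^2(d^2+1).$$
For the third, take $L=\lceil(2d)^{1/t}\rceil\le3d^{1/t}$ and use $k+\dots+k^t\le r^t-1$. Then
$$2r+M\le r^t\bigl(3r^2d^{1+1/t}+r+1\bigr)\le4r^{t+2}d^{1+1/t}.$$

## 5. Proof of Theorem B

Put $\ell=d-2\ge1$, so that $I=(x,y)(x^{\ell+1},y^\ell z)$. The Newton polyhedron of a product is the Minkowski sum of the Newton polyhedra of the factors. Hence $x^ay^bz^c\in J_n$ if and only if some real $\zeta\in[0,n]$ satisfies $c\ge\zeta$, $b\ge\ell\zeta$, and
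$$a\ge(\ell+1)(n-\zeta),\qquad a+b\ge dn-\zeta.\tag{4}$$
Both inequalities in (4) weaken as $\zeta$ grows. So it suffices to test them at $\zeta=\min\{n,c,b/\ell\}$.

**If $1\le n<\ell$, then $\operatorname{reg}J_n>dn$.** Let $w=x^{n+2}y^{\ell n}z^n$, a monomial of degree $dn+2$. Testing (4) gives:

| Monomial | $\zeta$ | In $J_n$? |
|---|---|---|
| $w/x$ | $n$ | yes |
| $w/y$ | $n-1/\ell$ | yes |
| $w/(xy)$ | $n-1/\ell$ | no: the second inequality fails |
| $w/(xz)$ | $n-1$ | no: the first fails, since $n+1<\ell+1$ |

Consider the simplicial complex of subsets $\sigma\subseteq\{x,y,z\}$ with $w/\prod_{u\in\sigma}u\in J_n$. It has an isolated vertex $x$ and another vertex $y$, so its $\widetilde H_0$ is nonzero. By the Koszul complex, $\operatorname{Tor}_1^R(J_n,K)_{dn+2}\ne0$. Hence $\operatorname{reg}J_n\ge dn+1$.

**If $n\ge\ell$, then $J_n=I^n$.** Let $x^ay^bz^c\in J_n$. Put $\zeta=\min\{n,c,b/\ell\}$ and $c_0=\lfloor\zeta\rfloor$. By (4) and integrality, $a+b\ge dn-c_0$.

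We also have $a\ge(\ell+1)(n-c_0)$. This is immediate if $\zeta$ is an integer. Otherwise $\zeta=b/\ell$, so $b<\ell c_0+\ell\le\ell c_0+n$, and
$$a\ge dn-c_0-b\ge(\ell+1)(n-c_0).$$
Thus $x^ay^bz^c$ is divisible by $(x^{\ell+1})^{n-c_0}(y^\ell z)^{c_0}$, and the quotient lies in $(x,y)^n$. So $x^ay^bz^c\in I^n$.

**If $n\ge\ell$, then $\operatorname{reg}I^n=dn$.** The minimal generators of $I^n$ are
$$u_{b,c}=x^{dn-b-c}y^bz^c,\qquad 0\le c\le n,\quad \ell c\le b\le\ell c+n.$$
Order them by increasing $c$, and then by increasing $b$. For $(b,c)\ne(0,0)$, let $Q$ be the colon of the ideal of earlier generators by $u_{b,c}$. It is generated by nonconstant monomials in $x$ and $y$.

First, $x\in Q$. If $b>\ell c$, use the generator $u_{b-1,c}$. If $b=\ell c$, use $u_{b,c-1}$, which is a generator because $n\ge\ell$.

If $Q\ne(x)$, then some earlier generator $u_{b',c'}$ has $b'>b$. This forces $c'<c$, so $b+1\le b'\le\ell(c-1)+n$. Then $u_{b+1,c-1}$ is an earlier generator, and $Q=(x,y)$.

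So $I^n$ has linear quotients. An ideal generated in one degree with linear quotients has a linear resolution [HeT]. Hence $\operatorname{reg}I^n=dn$.

We have shown that $\operatorname{reg}J_n=dn$ exactly when $n\ge\ell$. Therefore $\operatorname{rs}(I)=d-2$. ∎

Adjoining variables commutes with integral closure and preserves regularity. The example therefore works for all $r\ge3$, which completes the proof of the Main Theorem.

**Scope.** The order of growth in $d$ is now determined for every $r\ge3$. I do not claim that the dependence on $r$ is optimal. The bounds in [H1] for individual $a_i$-invariants, general symbolic powers and general integer programs are not addressed here.
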